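\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Lin}{\mathbb L}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cK}{\mathcal K}
\newcommand{\op}{\operatorname}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\begin{document}
\title{Divisible domains and affine holonomy of higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

An affine deformation of a cocompact Fuchsian group never acts properly on
all of Minkowski $2+1$-space (Mess~\cite{Mess}, Goldman-Margulis~\cite{GM}).
It does act properly on smaller open sets, with noncompact quotient.
In general, say that a group $\Gamma$ of affine transformations of a real
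vector space $V$ \emph{divides} a nonempty connected open set
$\Omega\subset V$ if it acts on $\Omega$ properly discontinuously and
cocompactly. Two conjectures concern such groups. Auslander's asserts that
$\Gamma$ is virtually solvable if $\Omega=V$. Markus's, in its
\emph{Kleinian} form, asserts that $\Omega=V$ if $\Gamma$ preserves volume.
We prove the second for two large classes of linear holonomy groups, of
arbitrary rank and in arbitrary dimension.

\begin{thm*}
Suppose that $\Gamma$ divides $\Omega\subset V$, and let
$L\subset\op{GL}(V)$ be the real Zariski closure of its linear part.
Assume one of the following:
\begin{itemize}
\item[(a)] $L$ is reductive, and some element of $L$ acts by $-1$ on a
Cartan subspace;
\item[(b)] $V$ is a complex vector space, and $L$ is a connected complex
semisimple group acting $\C$-linearly.
\end{itemize}
Then $\Omega=V$.
\end{thm*}

Condition (a) does not involve the representation. It holds whenever $L$ is
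semisimple and no simple factor has restricted root system $A_r$ ($r\ge2$),
$D_r$ ($r$ odd) or $E_6$. So it covers $\op{SO}(p,q)$ unless $p=q$ is odd,
the groups $\op{SU}(p,q)$, $\op{Sp}(p,q)$, $\op{Sp}(2m,\R)$, all real forms
of $G_2,F_4,E_7,E_8$, and all products of these. Condition (b) allows every
root system.

\begin{cor*}
A closed Kleinian flat pseudo-Riemannian manifold whose linear holonomy is
Zariski dense in $\op{SO}(p,q)$ is complete, unless $p=q$ is odd.
An affine group whose linear part is Zariski dense in $\op{SO}(p,q)$
with $p-2\ge q\ge1$, in $\op{Sp}(2m,\R)$, or (over $\R$) in $\op{SL}(m,\C)$
with $m\ge 2$, acting in the standard representation, divides no domain.
\end{cor*}

Carri\`ere~\cite{Carriere} proved Markus's conjecture for holonomy of
discompacity one, which includes the Lorentzian case.
In the Kleinian setting Tholozan~\cite{Tholozan} treated $\op{SU}(m,1)$ and
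$\op{SO}(3,\C)$. Diaf, Galiay and Hanounah treated signature
$(2,2)$~\cite{DGH1}, and recently all solvable groups and all subgroups of
semisimple groups of real rank one~\cite{DGH2}. The latter is the closest
work to ours.

Like these authors, we follow Carri\`ere in pushing ellipsoids towards
$\partial\Omega$. They converge to discs in $\partial\Omega$, and these discs
cannot cross. In~\cite{DGH2} the discs are extended to affine subspaces
because any two possible directions are transverse, a property of rank one.
In higher rank we use instead the discs of least dimension. This works for
any holonomy, and it proves (a). For (b) these subspaces may be too small to
cross. We enlarge them by moving through Benoist's limit cone, one wall at a
time, using a relative of Margulis's invariant~\cite{Margulis}.

The result is partial. We do not settle Auslander's conjecture. Nor do we
settle the Kleinian Markus conjecture when $L$ is not reductive, or for
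groups such as $\op{SL}(m,\R)$ with $m\geq 3$.

\section{Background}

Write an affine map as $f=(\Lin(f),u(f))$, so that $f(x)=\Lin(f)x+u(f)$.
Throughout, $\Gamma$ divides $\Omega$, and we suppose that the closed
invariant set
\begin{equation*}
Z=V-\Omega
\end{equation*}
is nonempty. Then $\partial\Omega$ is nonempty too. Fix a compact set
$C\subset\Omega$ with $\Gamma C=\Omega$. Since $\Omega$ is connected,
$\Gamma$ is finitely generated. By Selberg's lemma a subgroup of finite
index is torsionfree, and so acts freely on $\Omega$.

When $L$ is reductive, choose an inner product on $V$ for which $L$ is closed
under transposition (Mostow~\cite{Mostow}). Then $L=K\exp(\fa^+)K$, where
$K=L\cap\op O(V)$ and $\fa^+$ is a closed Weyl chamber in a Cartan subspace
$\fa$. The $\fa^+$-component of an element is its \emph{Cartan projection}.
The space $V$ is the orthogonal sum of the weight spaces $V_\chi$ of $\fa$.
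For a set $I$ of weights put $V_I=\bigoplus_{\chi\in I}V_\chi$.

The next two results are needed only for (b). The \emph{Jordan projection}
$\lambda(\ell)\in\fa^+$ is the logarithm of the hyperbolic part of $\ell$, up
to conjugacy. It satisfies $\lambda(\ell^{-1})=\iota\lambda(\ell)$, where
$\iota=-w_0$ and $w_0$ is the longest element of the Weyl group.

\begin{thm}[Benoist~\cite{Benoist}, using~\cite{AMS1}]\label{thm:cone}
Let $\Lambda$ be a Zariski dense subgroup of a connected semisimple linear
group $L$. Let $\cK\subset\fa^+$ be the closed cone of rays generated by
$\lambda(\Lambda)$. Then:
\begin{itemize}
\item $\cK$ is convex, is $\iota$-invariant and has nonempty interior;
\item the Cartan projections of $\Lambda$ lie within bounded distance
of $\cK$;
\item for every nonempty open cone $\mathcal U\subset\cK$, the set of
$\ell\in\Lambda$ with $\lambda(\ell)\in\mathcal U$ is Zariski dense in $L$.
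\end{itemize}
\end{thm}

\begin{thm}[Goldman-Hirsch~\cite{GH}]\label{thm:GH}
The affine holonomy group of a closed affine manifold with parallel volume
preserves no proper affine subspace.
\end{thm}

\section{An invariant of boundary points}

In this section the linear part of $\Gamma$ is arbitrary.

An \emph{approach} to $z\in\partial\Omega$ is a sequence $(\gamma_j,x_j)$
such that $\gamma_j\in\Gamma$, the points $x_j$ stay in a compact subset of
$\Omega$, and $\gamma_jx_j\to z$. Every boundary point has an approach.
The $\gamma_j$ leave every finite set, since $z\notin\Omega$.

A linear subspace $E$ \emph{carries} the approach if there are subspaces
$E_j\to E$ of the same dimension such that
\begin{equation}\label{eq:carry}
\Vert\pi_j\circ\Lin(\gamma_j)\Vert\longrightarrow0,
\end{equation}
where $\pi_j$ is orthogonal projection onto $E_j^\perp$. For instance $V$
carries every approach.

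We may always take $x_j\in C$. Indeed a compact subset of $\Omega$ meets
only finitely many translates $\sigma C$, and replacing $(\gamma_j,x_j)$ by
$(\gamma_j\sigma_j,\sigma_j^{-1}x_j)$ with $\sigma_j$ in a finite set
preserves \eqref{eq:carry}.

Now fix a subspace $E$ of \emph{least dimension} among those which carry
some approach to some boundary point. Let $S\subset\partial\Omega$ be the
nonempty set of points having an approach carried by $E$.

\begin{lemma}\label{lem:axes}
Let $E$ carry $(\gamma_j,x_j)$. Let $a_j^i$ be orthonormal directions for the
axes of the image of the unit ball under $\Lin(\gamma_j)$, and let $s_j^i$ be
the lengths of the semiaxes. Pass to a subsequence along which
$a^i_j\to a^i$ and $s_j^i\to s^i\in[0,\infty]$. Then
\begin{equation*}
E=\op{span}\{a^i : s^i>0\}.
\end{equation*}
In particular there are subspaces $E'_j\to E$ and a constant $c$ such that
\begin{equation}\label{eq:thick}
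\vert\Lin(\gamma_j)^{-1}v\vert\le c\vert v\vert\qquad\text{for all }v\in E'_j.
\end{equation}
\end{lemma}

\begin{proof}
Let $E'$ be the span in question. If $s^i>0$, then
\begin{equation*}
\vert\pi_ja^i_j\vert\le\Vert\pi_j\circ\Lin(\gamma_j)\Vert/s^i_j\longrightarrow0,
\end{equation*}
so $a^i\in E$. Thus $E'\subset E$. The subspaces
$E'_j=\op{span}\{a^i_j:s^i>0\}$ converge to $E'$ and satisfy both
\eqref{eq:carry} and \eqref{eq:thick}. So $E'$ carries an approach, and
$E'=E$ by minimality.
\end{proof}

\begin{lemma}\label{lem:ruled}
If $z\in S$, then $z+E\subset S$. In particular $\partial\Omega$ contains an
affine subspace parallel to $E$.
\end{lemma}

\begin{proof}
First, $S$ is closed. Let $z_k\in S$ converge to $z$. For each $k$ choose one
term $(\gamma_k,x_k)$ of an approach to $z_k$, with $x_k\in C$. Take it so
late that $\gamma_kx_k$ is within $1/k$ of $z_k$, its subspace is within
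$1/k$ of $E$, and the norm in \eqref{eq:carry} is less than $1/k$. These
terms form an approach to $z$ carried by $E$.

Next, $S\cap(z+E)$ is open in $z+E$. Let $z'\in S$, and take an approach to
$z'$ with $x_j\in C$ which satisfies \eqref{eq:thick}. Choose $\epsilon>0$
such that the closed $\epsilon$-neighborhood $C'$ of $C$ lies in $\Omega$.
Given $v\in E$ with $c\vert v\vert<\epsilon$, choose $v_j\in E'_j$ converging
to $v$. For large $j$,
\begin{equation*}
x'_j=x_j+\Lin(\gamma_j)^{-1}v_j\in C',\qquad\text{and}\qquad
\gamma_jx'_j\longrightarrow z'+v.
\end{equation*}
The $\gamma_j$ leave every finite set and $\Gamma$ acts properly on $\Omega$.
Hence $z'+v\notin\Omega$, that is, $z'+v\in\partial\Omega$. The sequence
$(\gamma_j,x'_j)$ is therefore an approach to $z'+v$, and $E$ carries it.

Since $z+E$ is connected, the lemma follows.
\end{proof}

\begin{prop}\label{prop:cross}
Suppose that $Z$ contains an affine subspace parallel to $F$. Then
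$E+\ell F\ne V$ for every $\ell\in L$.
\end{prop}

\begin{proof}
The condition $E+\ell F=V$ is Zariski open in $\ell$. If it holds for some
$\ell\in L$, then it holds for some $\ell\in\Lin(\Gamma)$. Since $Z$ is
invariant, we may assume that $E+F=V$.

Let $A\subset Z$ be parallel to $F$. It meets every affine subspace parallel
to $E$, so by Lemma~\ref{lem:ruled} it contains a point $z\in S$. Take an
approach to $z$ with $x_j\in C$ which satisfies \eqref{eq:thick}. Since
$E'_j\to E$ and $\gamma_jx_j\to z$, we can write
\begin{equation*}
z-\gamma_jx_j=v_j+v'_j,\qquad v_j\in E'_j,\quad v'_j\in F,\quad v_j\to0.
\end{equation*}
The point $\gamma_jx_j+v_j=z-v'_j$ lies in $A$. But it is the image under
$\gamma_j$ of $x_j+\Lin(\gamma_j)^{-1}v_j$, which lies in $\Omega$ for large
$j$. This is a contradiction.
\end{proof}

\section{Weights and transversality}

From now on $L$ is reductive. Take an approach carried by $E$ and write
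\begin{equation*}
\Lin(\gamma_j)=k_j\exp(\mu_j)k'_j,\qquad k_j,k'_j\in K,\quad\mu_j\in\fa^+.
\end{equation*}
After passing to a subsequence, $k_j\to k$ and $\chi(\mu_j)$ converges in
$[-\infty,\infty]$ for every weight $\chi$. By Lemma~\ref{lem:axes},
\begin{equation}\label{eq:shape}
E=kV_I,\qquad I=\{\chi:\lim\chi(\mu_j)>-\infty\}.
\end{equation}

\begin{proof}[Proof of the Theorem in case (a)]
Let $w\in L$ act by $-1$ on $\fa$, so that $wV_\chi=V_{-\chi}$. If a weight
$\chi$ is not in $I$, then $-\chi$ is a weight and $-\chi(\mu_j)\to+\infty$.
Thus $-\chi\in I$, and $V_\chi\subset wV_I$. Hence $V_I+wV_I=V$, that is,
\begin{equation*}
E+(kwk^{-1})E=V.
\end{equation*}
By Lemma~\ref{lem:ruled}, this contradicts Proposition~\ref{prop:cross}
with $F=E$.
\end{proof}

\section{Affine subspaces in Bruhat coordinates}\label{sec:bruhat}

Assume (b), and put $G=L\ltimes V$. Then $\Gamma$ is Zariski dense in $G$.
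Indeed its Zariski closure is the semidirect product of a real subspace $U$
of translations with a reductive group. The latter fixes a point $p$, so
$\Gamma$ preserves $p+U$. Theorem~\ref{thm:GH}, applied to a torsionfree
subgroup of finite index, gives $U=V$.

Let $T=\exp(\fa+i\fa)$ be the maximal torus, $B=TN$ the Borel subgroup
determined by $\fa^+$, and $N^-$ the opposite unipotent subgroup. The set
$N^-B$ is Zariski open in $L$. We identify weights with characters of $T$.

For the calculation in the next section, fix a point $\nu$ in the interior of
$\fa^+$ which lies on exactly one hyperplane $H$ of the form $\ker\chi$, with
$\chi$ a nonzero weight. Call one side of $H$ the \emph{first side}, and let
$\nu_1$ be a point on that side very close to $\nu$. Decompose
\begin{equation*}
V=V^+\oplus W\oplus V^-,
\end{equation*}
where
\begin{itemize}
\item $V^+$ is the sum of the $V_\chi$ with $\chi(\nu_1)\ge0$;
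\item $W$ is the sum of the $V_\chi$ with $\chi(\nu)=0$ and $\chi(\nu_1)<0$;
\item $V^-$ is the sum of the $V_\chi$ with $\chi(\nu)<0$.
\end{itemize}
Positive roots are positive at $\nu$. Therefore $B$ preserves $V^+$ and
$V^+\oplus W$, and $N$ acts trivially on $(V^+\oplus W)/V^+$. Similarly
\begin{equation}\label{eq:lower}
n\tau-\tau\in V^-\qquad\text{for }n\in N^-,\ \tau\in V_0.
\end{equation}

The weights of $W$ are positive integer multiples of a single character
$\chi_0$ of $T$. So $T$ acts on $W$ through $\chi_0:T\to\C^*$. We write
$z\cdot x$ for the resulting action of $z\in\C^*$, which is multiplication by
$z^k$ on $V_{k\chi_0}$.

To $(n,x,y)\in N^-\times W\times V^-$ attach the affine subspace
\begin{equation*}
A(n,x,y)=n(x+y+V^+).
\end{equation*}
Let $f\in G$, and suppose that $\Lin(f)n=n'\beta$ with $n'\in N^-$ and
$\beta\in B$. Then
\begin{equation*}
fA(n,x,y)=n'\big(\beta(x+y)+n'^{-1}u(f)+V^+\big).
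\end{equation*}
By the properties of $B$ just noted, this has the form
\begin{equation}\label{eq:move}
fA(n,x,y)=A(n',\,d\cdot x+\xi,\,y'),
\end{equation}
where $n'$, $d\in\C^*$, $\xi\in W$ and $y'\in V^-$ depend continuously on
$(n,y)$ and \emph{do not depend on $x$}.

When $\Lin(f)\in N^-B$, let $\alpha(f)$ be the value of $\xi$ at
$(n,y)=(1,0)$:
\begin{equation}\label{eq:alpha}
\alpha(f)=\text{the $W$-component of }n'^{-1}u(f).
\end{equation}
This is a rational function on $G$. It takes every value in $W$, as one sees
by varying $u(f)$. Like Margulis's invariant, it records the translation
along a direction which is neither expanded nor contracted, here by
$\exp(\nu)$.

Finally let $f=(t,\tau)$ with $t\in T$ and $\tau\in V_0$. Then
$f^m=(t^m,m\tau)$, and \eqref{eq:lower} gives
\begin{equation}\label{eq:power}
f^mA(n,x,y)=A\Big(t^mnt^{-m},\ \chi_0(t)^m\cdot x,\
t^m\big(y+m(n^{-1}\tau-\tau)\big)\Big).
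\end{equation}
Suppose that the $\fa$-component of $\log t$ is close in direction to $\nu$.
Then, as $m\to+\infty$, the first and third coordinates in \eqref{eq:power}
converge to $1$ and $0$, uniformly for $(n,y)$ in a compact set.

\section{Reduction to the limit cone}

Let $\cK$ be the cone of Theorem~\ref{thm:cone} for $\Lin(\Gamma)$. Call
$\mu\in\op{int}\cK$ \emph{generic} if no nonzero weight vanishes at $\mu$,
and put
\begin{equation*}
V^+(\mu)=\bigoplus_{\chi(\mu)\ge0}V_\chi.
\end{equation*}
A generic $\mu$ is \emph{good} if $Z$ contains an affine subspace parallel to
$\ell V^+(\mu)$ for some $\ell\in L$. This depends only on the signs of the
weights at $\mu$.

\begin{lemma}\label{lem:wall}
Let $\nu\in\op{int}\cK$ lie on exactly one hyperplane $H$ defined by a
nonzero weight. If the points near $\nu$ on one side of $H$ are good, then so
are those on the other side.
\end{lemma}

Granting Lemma~\ref{lem:wall}, we prove the Theorem in case (b).
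By Theorem~\ref{thm:cone}, each $\mu_j$ in \eqref{eq:shape} lies within
bounded distance of a generic point. Taking $j$ large, we find a generic
$\mu$ at which every weight outside $I$ is negative. Thus
$V^+(\mu)\subset V_I$, and $\mu$ is good by Lemma~\ref{lem:ruled}.

The point $\iota\mu$ is generic too. Since $\op{int}\cK$ is convex, we can
join $\mu$ to $\iota\mu$ by a path in $\op{int}\cK$ which crosses the
hyperplanes one at a time. By Lemma~\ref{lem:wall}, $\iota\mu$ is good. Now
\begin{equation*}
V^+(\iota\mu)=w_0\bigoplus_{\chi(\mu)\le0}V_\chi,
\end{equation*}
so $V_I+w_0^{-1}V^+(\iota\mu)=V$. This contradicts
Proposition~\ref{prop:cross}. \qed

\begin{proof}[Proof of Lemma~\ref{lem:wall}]
Use the notation of \S\ref{sec:bruhat}, with the good side as the first side.
For $\mu$ near $\nu$ on the other side, $V^+(\mu)\subset V^+\oplus W$. So it
suffices to find in $Z$ an affine subspace parallel to an $L$-translate of
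$V^+\oplus W$. We may assume that $W\ne0$.

By Theorem~\ref{thm:cone}, choose $g,h\in\Gamma$ whose Jordan projections are
close in direction to $\nu$, on the first side of $H$ and on the other side
respectively. Their linear parts are conjugate into $T$, and no eigenvalue on
a nonzero weight space has modulus one. After an affine change of coordinates
by an element of $G$, we therefore have
\begin{equation*}
g=(t,\tau),\qquad h=b\,(s,\tau')\,b^{-1},
\end{equation*}
with $t,s\in T$, $\tau,\tau'\in V_0$ and $b\in G$. Put $z_g=\chi_0(t)$ and
$z_h=\chi_0(s)$. Then $\vert z_g\vert<1<\vert z_h\vert$.

Consider the elements of $L$ conjugate to some $t\in T$ at which a nonzero
weight takes a real value. They form a semialgebraic set of positive
codimension, which lies in a proper real subvariety. So we can choose $g$
such that
\begin{equation}\label{eq:nonreal}
z_g^k\notin\R\qquad\text{whenever }V_{k\chi_0}\ne0,\ k\geq 1.
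\end{equation}

Consider the closed set
\begin{equation*}
Z_0=\{x\in W:x+V^+\subset Z\}.
\end{equation*}
Since $gZ=Z$, we have $z_g\cdot Z_0=Z_0$. We show that $Z_0=W$.

\smallskip
\emph{Step 1: $0\in Z_0$.}
By hypothesis $Z$ contains an affine subspace parallel to some $\ell V^+$.
Choose $f\in\Gamma$ with $\Lin(f)\ell\in N^-B$. The image of this subspace
under $f$ has the form $A(n,x,y)$. By \eqref{eq:power}, its images under
$g^m$ converge to $A(1,0,0)=V^+$, which therefore lies in $Z$.

\smallskip
\emph{Step 2: affine maps of $Z_0$ into itself.}
Fix $f\in\Gamma$ with $\Lin(fb)\in N^-B$. Let $f'\in\Gamma$ be any element
with $\Lin(b^{-1}f')\in N^-B$, and write $\alpha=\alpha(b^{-1}f')$. For
$x\in Z_0$ we follow the subspace $A(1,x,0)\subset Z$ under
\begin{equation*}
g^l f h^m f'=g^l\,(fb)\,(s,\tau')^m\,(b^{-1}f')\in\Gamma .
\end{equation*}

By \eqref{eq:move}, the factor $b^{-1}f'$ sends it to $A(n_1,x_1,y_1)$. Here
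$x_1=d_1\cdot x+\alpha$, and $n_1,d_1,y_1$ do not depend on $x$.
By \eqref{eq:power}, the next factor gives $A(n_m,z_h^m\cdot x_1,y_m)$ with
$n_m\to1$ and $y_m\to0$. For large $m$, \eqref{eq:move} applies to $fb$ and
gives
\begin{equation*}
A\big(n'_m,\ (d_mz_h^m)\cdot x_1+\xi_m,\ y'_m\big),
\end{equation*}
where $n'_m$, $d_m\in\C^*$, $\xi_m$ and $y'_m$ converge and do not depend on
$x$.

Choose $l=l(m)\to\infty$ such that $z_g^lz_h^m$ stays in a compact subset of
$\C^*$. Along a subsequence, $z_g^ld_mz_h^m$ converges to some $D\in\C^*$,
and $z_g^l\cdot\xi_m\to0$. By \eqref{eq:power}, the images under $g^l$
converge to $A(1,D\cdot x_1,0)$. Since $Z$ is closed, the map
\begin{equation*}
\phi(x)=(Dd_1)\cdot x+D\cdot\alpha
\end{equation*}
sends $Z_0$ into itself.

\smallskip
\emph{Step 3: translations of $Z_0$ into itself.}
Let
\begin{equation*}
\Sigma=\{v\in W:Z_0+v\subset Z_0\}.
\end{equation*}
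This is a closed additive semigroup, and $z_g\cdot\Sigma=\Sigma$. We claim
that $D\cdot\alpha\in\Sigma$. For $p,r\ge1$ and $q\in\Z$ the map
\begin{equation*}
\phi\circ(z_g^p\circ\phi)^{r-1}\circ z_g^q
\end{equation*}
sends $Z_0$ into itself. Its translational part converges to $D\cdot\alpha$
as $p\to\infty$, uniformly in $r$ and $q$. Its linear part is
$(Dd_1)^rz_g^{p(r-1)+q}$. The group $\C^*/\langle z_g\rangle$ is compact, so
for each $p$ we can choose $r$ and $q$ to bring this arbitrarily close to
$1$. The claim follows.

\smallskip
\emph{Step 4: $\Sigma$ is a $\C^*$-invariant subspace.}
The closed subgroup $\Sigma_0=\Sigma\cap(-\Sigma)$ is invariant under the
contraction $z_g$ and its inverse. Its image modulo its identity component is
discrete and invariant under a contraction, hence trivial. So $\Sigma_0$ is a
real subspace. By \eqref{eq:nonreal}, the eigenvalues of $z_g$ on the weight
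spaces of $W$ are nonreal, and they have distinct moduli. Therefore
$\Sigma_0$ is a sum of complex subspaces of these weight spaces.

Suppose that $v\in\Sigma-\Sigma_0$. Let $k$ be least such that the component
$v_k\in V_{k\chi_0}$ of $v$ is not in $\Sigma_0$, and put
$\zeta=z_g^k/\vert z_g^k\vert$. For $\rho>0$,
\begin{equation*}
\big\lfloor\rho\vert z_g\vert^{-kj}\big\rfloor\,(z_g^j\cdot v)-\rho\,\zeta^jv_k
\longrightarrow0\quad\text{in }W/\Sigma_0
\end{equation*}
as $j\to\infty$. The first term lies in $\Sigma$, and every power of $\zeta$
is a subsequential limit of $\zeta^j$. Hence $\rho\zeta^iv_k\in\Sigma$ for
all $\rho>0$ and all $i$. Since $\zeta\notin\R$, sums of these vectors fill
$\C v_k$. Thus $v_k\in\Sigma_0$, a contradiction. So $\Sigma=\Sigma_0$.

\smallskip
By Steps 3 and 4, the subspace $\Sigma$ contains $\alpha(b^{-1}f')$ for every
$f'\in\Gamma$ at which this is defined. These $f'$ are Zariski dense in $G$,
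so $\Sigma$ contains every value of the rational function \eqref{eq:alpha}.
Therefore $\Sigma=W$. By Step 1, $Z_0=W$, that is, $V^+\oplus W\subset Z$.
\end{proof}

\begin{proof}[Proof of the Corollary]
The Theorem gives the first assertion, and shows in the remaining cases that
$\Gamma$ would act properly on all of $V$. For $\op{SO}(p,q)$ with
$\vert p-q\vert\ge2$, Abels-Margulis-Soifer~\cite{AMS2} proved that no
properly discontinuous affine group has Zariski dense linear part.
In the other two cases, pass to a torsionfree subgroup of finite index. Its
nontrivial elements have no fixed point, so all its linear parts have $1$ as
an eigenvalue. The same then holds on their Zariski closure, which is false
for $\op{Sp}(2m,\R)$ and for $\op{SL}(m,\C)$.
\end{proof}

\begin{remark*}
Cocompactness makes $S$ closed in Lemma~\ref{lem:ruled}, and it cannot be
dropped from the Theorem. The domains of dependence of~\cite{Mess} are proper
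open subsets of $\R^{2,1}$ on which a group with $L=\op{SO}(2,1)$ acts
properly.
\end{remark*}

\begin{remark*}
The essential use of the complex structure is \eqref{eq:nonreal}. For
$L=\op{SL}(m,\R)$ the space $W$ can be a real line, and our argument does not
prevent $\Sigma$ from being a half-line. The invariants $D\cdot\alpha$ would
then all have the same sign. This is the analogue of the sign condition
of~\cite{Margulis,GM} for proper actions, and we do not know how to exclude
it.
\end{remark*}

\end{document}
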